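\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,fit}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\setlist{itemsep=-.3ex}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{reduction}{Reduction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\PSPACE}{\cc{PSPACE}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\problem}[1]{\textsc{#1}}
\newcommand{\kbc}{$k$-\problem{Block}}
\newcommand{\lm}{{\vartriangleright}}
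\newcommand{\rmk}{{\vartriangleleft}}
\newcommand{\wait}{{*}}
\newcommand{\bits}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\lcm}{lcm}

\title{Hardness of conjugacy problems for mixing sofic shifts and shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Two shift spaces are conjugate when an invertible sliding block code carries one onto the other.
  We study how hard it is to recognize conjugacy, and the classical relations around it, for mixing shifts.
  For sofic shifts given by their Fischer covers, where equality can be tested in polynomial time, we show that conjugacy, one-sided conjugacy, eventual conjugacy, and flow equivalence are all \PSPACE-hard, and that equality of zeta functions is \PSPACE-complete.
  These results hold over a binary alphabet.
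  They also hold for shifts of almost finite type whose covers have the same underlying graph.
  For shifts of finite type, the existence of a $k$-block conjugacy was known to lie between graph isomorphism and \NP.
  We close this gap: the problem is \NP-complete for every $k\geq 1$.
  Finally, we give small Fischer covers of conjugate shifts for which every conjugacy, or its inverse, has exponential radius.
\end{abstract}

\section{Introduction}

The central problem of symbolic dynamics is to classify shift spaces up to conjugacy, that is, up to reversible local recoding.
It is usually posed for shifts of finite type (SFTs), which are sets of bi-infinite walks in a finite graph, and for sofic shifts, which are sets of label sequences of such walks.
Most of the theory concerns irreducible shifts.
An irreducible sofic shift has a canonical presentation, its Fischer cover, and conjugacies lift to these covers.
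Coarser relations, including eventual conjugacy, flow equivalence, and equality of zeta functions, supply the standard ways of telling two shifts apart.

Much effort has gone into the decidability of these relations, and far less is known about their cost.
Table~\ref{tab:problems} lists six decision problems.
The first five concern Fischer covers.
To our knowledge, none of them had been shown to be harder than graph isomorphism.
There was some reason to hope they were not, since other natural problems about sofic shifts, although \PSPACE-complete in general, take polynomial time on Fischer covers~\cite{cai2021}.
The sixth problem asks for a conjugacy between SFTs with a prescribed window size $k$.
Schrock and Frongillo~\cite{schrock2021} proved that it is in \NP\ and is at least as hard as graph isomorphism, leaving its exact complexity open.

We determine the complexity of the last two problems: \problem{Zeta} is \PSPACE-complete, and \kbc\ is \NP-complete for every $k \geq 1$.
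We prove that the other four are \PSPACE-hard; for these we give no upper bound.
All five results on sofic shifts come from one reduction.
It produces two mixing shifts which are either conjugate, even as one-sided shifts, or else have different zeta functions and are not flow equivalent.
The two covers can be taken to have the same underlying graph, so the difficulty lies entirely in the labels and owes nothing to the conjugacy problem for the covering SFTs.
The same construction gives an unconditional exponential lower bound on the radius of conjugacies.

\begin{table}[t]
  \centering
  \begin{tabular}{lll}
    \toprule
    Problem & Input & Decision \\
    \midrule
    \problem{Conjugacy} & Fischer covers $G,H$ & Are $\X_G,\X_H$ conjugate? \\
    \problem{OneSided} & Fischer covers $G,H$ & Are $\X_G,\X_H$ one-sided conjugate? \\
    \problem{Eventual} & Fischer covers $G,H$ & Are $\X_G,\X_H$ eventually conjugate? \\
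    \problem{Flow} & Fischer covers $G,H$ & Are $\X_G,\X_H$ flow equivalent? \\
    \problem{Zeta} & Fischer covers $G,H$ & Is $\zeta_{\X_G}=\zeta_{\X_H}$? \\
    \kbc & directed graphs $G,H$ & Is there a $k$-block conjugacy $\V_G\to\V_H$? \\
    \bottomrule
  \end{tabular}
  \caption{The problems we study. Here $\X_G$ is the sofic shift presented by $G$, $\V_G$ is the vertex shift of $G$, and $k$ is a constant. The results are collected in Table~\ref{tab:results}.}
  \label{tab:problems}
\end{table}

\subsection{Relation to the literature}

\paragraph{Shifts of finite type}
Williams~\cite{williams1973} characterized conjugacy of SFTs by strong shift equivalence of matrices.
He also classified one-sided edge shifts by their total amalgamations, which places one-sided conjugacy of edge shifts in \NP.
Eventual conjugacy of irreducible SFTs is decidable~\cite{kimroush1988}, and a recent preprint announces that conjugacy of mixing SFTs is decidable as well~\cite{mixing2026}; we do not use that result.
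For irreducible edge shifts, flow equivalence takes polynomial time, because Franks' invariant~\cite{franks1984} can be read from a determinant and a Smith normal form~\cite{kannan1979}.
The zeta function of an edge shift is given by a single determinant.
Thus \problem{OneSided}, \problem{Flow}, and \problem{Zeta} all become strictly harder on passing from edge shifts to sofic shifts, unless $\NP=\PSPACE$.

\paragraph{Bounded window size}
Schrock and Frongillo~\cite{schrock2021} verify a proposed $k$-block conjugacy between vertex shifts in polynomial time.
Besides the hardness result above, they show that it is \NP-complete to decide whether a $1$-block conjugacy can remove a given number of vertices, extending a result on amalgamations~\cite{frongillo2019}.
In that problem the target shift is free.
In \kbc\ the target is prescribed, and the problem looks more like isomorphism testing.
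We show that it nevertheless contains bin packing.

\paragraph{Sofic shifts}
Krieger~\cite{krieger1984} proved that conjugacies lift to Fischer covers, and Nasu~\cite{nasu1986} extended Williams' theorem to sofic shifts.
Kim and Roush~\cite{kimroush1990} showed that shift equivalence of sofic shifts is decidable.
Boyle, Carlsen, and Eilers~\cite{boyle2018} classify certain shifts of almost finite type up to flow equivalence, using the sets of points with several preimages in the cover.
The invariant in Section~\ref{sec:flow} is of this kind.

The earlier hardness results for sofic conjugacy concern reducible presentations.
Salo and T\"orm\"a~\cite{salo2014} show that conjugacy of countable sofic shifts of rank two is complete for graph isomorphism.
Cai and Frongillo~\cite{cai2021} show that conjugacy is \PSPACE-hard for reducible deterministic presentations.
In their reduction the conjugate pairs are in fact equal.
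Equality of Fischer covers is decidable in polynomial time, so a reduction for Fischer covers has to produce distinct shifts that are conjugate for a reason which is hard to detect.

\paragraph{Automata and parity gadgets}
Our source of hardness is the intersection problem for finite automata~\cite{kozen1977}, which stays \PSPACE-complete when letters act injectively~\cite{birget2000}.
We need a variant with a termination promise, and prove it in Appendix~\ref{apx:registers}.
The layout of our graphs, with the automata side by side, each entered from a waiting vertex and delimited by two markers, is that of Cai and Frongillo~\cite{cai2021}.
The new ingredient is a parity check in front of the automata.
Its two versions become indistinguishable as soon as any one automaton fails.
The principle that a parity defect can be absorbed wherever one constraint is missing is familiar from Cai, F\"urer, and Immerman~\cite{cfi1992}.

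\section{Background and Setting}

\subsection{Shift spaces and presentations}

We refer to Lind and Marcus~\cite{lind2021} for the standard facts in this section.
Write $[n]=\{1,\dots,n\}$.
A \emph{shift space} over a finite alphabet $\Sigma$ is a closed subset $X\subseteq\Sigma^\Z$ with $\sigma(X)=X$, where $\sigma(x)_t=x_{t+1}$.
For a nonempty word $u$, we write $u^\infty$ for the bi-infinite repetition of $u$.
Let $p_N(X)$ be the number of $x\in X$ with $\sigma^N(x)=x$.
The \emph{zeta function} is $\zeta_X(z)=\exp\sum_{N\geq1}p_N(X)z^N/N$, so two shifts have the same zeta function exactly when their numbers $p_N$ agree for all $N$.

All graphs are finite and directed.
The \emph{edge shift} $\E_G$ of a graph $G$ is the set of its bi-infinite paths, written as sequences of edges.
When $G$ has no parallel edges, writing the paths as sequences of vertices gives the \emph{vertex shift} $\V_G$.
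If the edges of $G$ carry labels, reading the labels defines a map $\pi_G$ on $\E_G$.
Its image $\X_G$ is the \emph{sofic shift presented by} $G$.
The \emph{multiplicity} of $x\in\X_G$ is $|\pi_G^{-1}(x)|$.

A labeled graph is \emph{right-resolving} if the edges leaving each vertex have distinct labels, \emph{left-resolving} if the edges entering each vertex do, and \emph{bi-resolving} if both hold.
It is \emph{irreducible} if it is strongly connected, and \emph{follower-separated} if no two vertices have the same set of labels of outgoing paths.
A \emph{Fischer cover} is an irreducible, right-resolving, follower-separated labeled graph.
Every irreducible sofic shift has exactly one Fischer cover, up to isomorphism.
One obtains it in polynomial time from any irreducible right-resolving presentation by merging vertices with equal follower sets.
An irreducible graph with a self loop presents a mixing shift.
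A shift with an irreducible bi-resolving presentation is of \emph{almost finite type} (AFT)~\cite{marcus1985}.

\subsection{Notions of equivalence}

A \emph{conjugacy} is a homeomorphism $\varphi\colon X\to Y$ commuting with $\sigma$.
It has \emph{radius at most} $\rho$ if $\varphi(x)_0$ is determined by $x_{-\rho}\cdots x_\rho$.
It is a \emph{$k$-block conjugacy} if there is a function $\Phi$ with $\varphi(x)_t=\Phi(x_t\cdots x_{t+k-1})$ for all $x$ and $t$.
Composing with a power of $\sigma$ moves the window, so its position does not affect \kbc.
As in~\cite{schrock2021}, no bound is placed on the window of the inverse.
We call $X$ and $Y$ \emph{one-sided conjugate} if there is a conjugacy $\varphi$ such that, for some $k$, both $\varphi$ and $\varphi^{-1}$ are $k$-block conjugacies.
This says precisely that the associated one-sided shifts are conjugate.

The shifts $X$ and $Y$ are \emph{eventually conjugate} if the systems $(X,\sigma^m)$ and $(Y,\sigma^m)$ are conjugate for all large $m$.
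The \emph{mapping torus} $SX$ is the quotient of $X\times\mathbb{R}$ by the identifications $(x,s+1)\sim(\sigma(x),s)$, with the flow that translates $s$.
A \emph{flow equivalence} is a homeomorphism $SX\to SY$ taking flow lines onto flow lines and preserving their direction.
One-sided conjugacy implies conjugacy.
Conjugacy implies eventual conjugacy, flow equivalence, and equality of zeta functions.

\subsection{Basic results}

The first fact is immediate from the definitions.

\begin{proposition}\label{prop:biresolving}
  In a bi-resolving graph, two bi-infinite paths with the same label that visit the same vertex at the same time are equal.
\end{proposition}

We rely on two lifting theorems.
Part (i) below is due to Krieger~\cite{krieger1984}.
Part (ii) is Theorem~3.3, together with Proposition~3.2, of Boyle, Carlsen, and Eilers~\cite{boyle2018}.
We write $S\pi_G$ for the map $[\xi,s]\mapsto[\pi_G(\xi),s]$.

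\begin{theorem}\label{thm:lift}
  Let $G$ and $H$ be Fischer covers.
  \begin{enumerate}[(i)]
  \item For every conjugacy $\varphi\colon\X_G\to\X_H$ there is a conjugacy $\tilde\varphi\colon\E_G\to\E_H$ with $\pi_H\circ\tilde\varphi=\varphi\circ\pi_G$.
  \item If $\X_G$ and $\X_H$ are flow equivalent, then there are flow equivalences $\psi\colon S\X_G\to S\X_H$ and $\tilde\psi\colon S\E_G\to S\E_H$ with $S\pi_H\circ\tilde\psi=\psi\circ S\pi_G$.
  \end{enumerate}
\end{theorem}

From (ii) we extract a numerical invariant.
For a shift-invariant set $P$ of periodic points, call an orbit \emph{isolated} if it is an open subset of $P$, and let $\iso(P)$ be the number of isolated orbits.
For a Fischer cover $G$, let $P_n(G)$ be the set of periodic points of $\X_G$ with multiplicity at least $n$.

\begin{corollary}\label{cor:iso}
  If $G$ and $H$ are Fischer covers of flow equivalent shifts, then $\iso(P_n(G))=\iso(P_n(H))$ for every $n$.
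\end{corollary}

\begin{proof}
  The number of preimages of $[x,s]$ under $S\pi_G$ is the multiplicity of $x$, and the flow line through $[x,s]$ is compact exactly when $x$ is periodic.
  The map $\psi$ of Theorem~\ref{thm:lift}(ii) preserves both properties.
  It therefore restricts to a homeomorphism from the union of the flow lines over $P_n(G)$ to the union of those over $P_n(H)$.
  An orbit is isolated exactly when its flow line is open in this union.
\end{proof}

For a labeled graph $\Gamma$, let $\Per(\Gamma)$ be the set of labels of its periodic bi-infinite paths.

\begin{lemma}\label{lem:perfect}
  If $\Gamma$ is irreducible and $\Per(\Gamma)$ has at least two orbits, then none of them is isolated in $\Per(\Gamma)$.
\end{lemma}

\begin{proof}
  Let $u$ label a cycle at a vertex $q$, and let $\gamma$ be the orbit of $u^\infty$.
  Any other orbit contains a word that does not occur in $\gamma$.
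  By irreducibility, this word occurs in the label $v$ of some cycle at $q$.
  The points $(u^mv)^\infty$ lie in $\Per(\Gamma)\setminus\gamma$, and suitable shifts of them converge to $u^\infty$ as $m\to\infty$.
\end{proof}

\section{Complexity Upper Bounds}\label{sec:upper}

This section supplies the upper bounds for our two completeness results.
For \kbc, a certificate is the table of $\Phi$, which has polynomial size when $k$ is fixed.
The verification algorithm of Schrock and Frongillo gives the following.

\begin{theorem}[\cite{schrock2021}]\label{thm:np}
  For every $k\geq1$, \kbc\ is in \NP.
\end{theorem}

For \problem{Zeta} we use the classical formula for the periodic points of a sofic shift.
Let $G$ be right-resolving with $r$ vertices, listed in a fixed order.
For $j\in[r]$, the \emph{signed subset matrix} $A_j$ is indexed by the $j$-element sets of vertices.
Its $(S,T)$ entry is a sum over the letters that map $S$ bijectively onto $T$.
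Each such letter contributes the sign of its bijection, with $S$ and $T$ taken in increasing order.
By \cite[Theorem~6.4.8]{lind2021},
\begin{equation}\label{eq:trace}
  p_N(\X_G)=\sum_{j=1}^r(-1)^{j+1}\tr(A_j^N).
\end{equation}

\begin{theorem}\label{thm:zeta-upper}
  \problem{Zeta} is in \PSPACE.
  For each fixed $\mu$, it is in \cc{P} when restricted to covers in which all periodic points have multiplicity at most $\mu$.
\end{theorem}

We prove the second statement here and the first in Appendix~\ref{apx:pspace}.
Both use the following observation.

\begin{lemma}\label{lem:compare}
  Let $D$ be the sum of the dimensions of those signed subset matrices of $G$ and $H$ that are not nilpotent.
  If $p_N(\X_G)=p_N(\X_H)$ for all $N\leq D$, then $\zeta_{\X_G}=\zeta_{\X_H}$.
\end{lemma}

\begin{proof}
  By \eqref{eq:trace}, $p_N(\X_G)-p_N(\X_H)=\sum_\theta c_\theta\theta^N$ for $N\geq1$, where $\theta$ ranges over at most $D$ distinct nonzero complex numbers.
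  A Vandermonde determinant shows that every $c_\theta$ vanishes if the first $D$ values do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta-upper}, second statement]
  If $A_j$ is not nilpotent, then some nonempty word $u$ permutes a set of $j$ vertices, so $u^\infty$ has multiplicity at least $j$.
  Hence only the terms $j\leq\mu$ of \eqref{eq:trace} can be nonzero.
  These matrices have polynomial dimension, and by Lemma~\ref{lem:compare} we need the traces of only polynomially many of their powers.
\end{proof}

\section{Complexity Lower Bounds}\label{sec:lower}

Together with Section~\ref{sec:upper}, the reductions in this section prove our main result.

\begin{theorem}\label{thm:main}
  \problem{Conjugacy}, \problem{OneSided}, \problem{Eventual}, and \problem{Flow} are \PSPACE-hard, and \problem{Zeta} is \PSPACE-complete.
  For every $k\geq1$, \kbc\ is \NP-complete.
  All six statements hold for mixing shifts.
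\end{theorem}

The first five statements follow from a gap theorem, since \PSPACE\ is closed under complement.

\begin{theorem}\label{thm:gap}
  For every language $\mathcal{L}\in\PSPACE$ there is a polynomial-time algorithm that maps each input $y$ to Fischer covers $G,H$ of mixing sofic shifts such that:
  \begin{enumerate}[(i)]
  \item if $y\notin\mathcal{L}$, then $\X_G$ and $\X_H$ are one-sided conjugate;
  \item if $y\in\mathcal{L}$, then $p_N(\X_G)\neq p_N(\X_H)$ for all large $N$, and $\X_G$ and $\X_H$ are not flow equivalent.
  \end{enumerate}
  In addition, we may require either that $G$ and $H$ are bi-resolving with isomorphic underlying graphs, or that their alphabet is $\{0,1\}$.
\end{theorem}

In case (ii) the shifts are not eventually conjugate either, because a conjugacy of their $m$th powers would give $p_m(\X_G)=p_m(\X_H)$.

We reduce from the following form of automata intersection.
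A \emph{register system} consists of a finite set $A$ of \emph{actions} and $n\geq2$ disjoint finite sets $R_1,\dots,R_n$, the \emph{registers}.
Each $R_j$ has a start value $s_j$ and a final value $f_j$.
Each action $a$ acts on each register by a partial injection $r\mapsto r\cdot a$, and words act letter by letter.
We regard $R_j$ as a bi-resolving graph labeled by $A$, and require each of its vertices to lie on a path from $s_j$ to $f_j$.
A word $w\in A^*$ is \emph{executable} if $s_j\cdot w$ is defined for all $j$, and \emph{accepting} if $s_j\cdot w=f_j$ for all $j$.
The system is \emph{terminating} if it has finitely many executable words.
We prove the next lemma in Appendix~\ref{apx:registers}.

\begin{lemma}\label{lem:registers}
  For every $\mathcal{L}\in\PSPACE$ there is a polynomial-time algorithm that maps each input $y$ to a terminating register system, which has an accepting word if and only if $y\in\mathcal{L}$.
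\end{lemma}

\subsection{Hardness of conjugacy and zeta functions}\label{sec:conj}

We place each register in its own \emph{lane} of a graph.
A path can wait at the start of a lane for as long as it likes, and the labels do not reveal which lane it is in.
Before entering register $j$, the path reads a string of $n$ bits whose $j$th bit must be $1$.
We build two graphs, one in which the bits must have even sum and one in which they must have odd sum.

Suppose no word is accepting.
Then the actions following a bit string always rule out some lane $d$, and they do so within a bounded time.
The path is therefore not in lane $d$, and flipping bit $d$ changes the parity without harming the path.
This gives a conjugacy.
If some word is accepting, then it can follow the all-ones string in every lane at once, but in only one of the two graphs.
The zeta function and the flow invariant of Corollary~\ref{cor:iso} both detect this.

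Besides the actions, the alphabet has letters $\wait$, $\lm$, $\rmk$, \emph{connectors} $c_1,\dots,c_n$, and \emph{bit letters} $(i,\beta)$ for $i\in[n]$ and $\beta\in\{0,1\}$.
For $b\in\{0,1\}^n$, put $\bits{b}=(1,b_1)(2,b_2)\cdots(n,b_n)$ and $|b|=\sum_ib_i$.
All parities are taken modulo $2$.

\begin{reduction}\label{red:sofic}
  Given a terminating register system and $\varepsilon\in\{0,1\}$, we construct a labeled graph $G_\varepsilon$.
  For each $j\in[n]$, build lane $j$ as follows.
  \begin{enumerate}
  \item Take a copy of $R_j$ and a \emph{home} vertex $h_j$ with a self loop labeled $\wait$.
  \item Take vertices $(j,i,\tau)$ for $i\in[n]$ and $\tau\in\{0,1\}$, and write $(j,0,0)$ for $h_j$.
    For each bit letter $(i,\beta)\neq(j,0)$ and each vertex $(j,i-1,\tau)$, add an edge labeled $(i,\beta)$ from that vertex to $(j,i,\tau+\beta)$.
    Of the vertices and edges in this step, keep only those on a path from $h_j$ to $(j,n,\varepsilon)$.
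  \item Add an edge labeled $\lm$ from $(j,n,\varepsilon)$ to $s_j$, and an edge labeled $\rmk$ from $f_j$ to $h_j$.
  \end{enumerate}
  Finally, for each $j$ add an edge labeled $c_j$ from $h_j$ to $h_{j+1}$, where $h_{n+1}=h_1$.
  These last edges belong to no lane.
  (See Figure~\ref{fig:lane}.)
\end{reduction}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[>={Stealth[round]}]
    \node (h) at (0,0) {$h_j$};
    \node (hp) at (0,1.7) {$h_{j+1}$};
    \node (hm) at (0,-1.7) {$h_{j-1}$};
    \node[draw,rounded corners,align=center] (B) at (3.3,0) {$\bits{b}$ with $b_j=1$\\ and $|b|\equiv\varepsilon$};
    \node (s) at (6.6,0) {$s_j$};
    \node (R) at (7.7,0.55) {$R_j$};
    \node at (7.7,0) {$\cdots$};
    \node (f) at (8.8,0) {$f_j$};
    \node[draw,dashed,rounded corners,fit=(s)(f)(R)] {};
    \draw[->] (h) to[loop left] node {$\wait$} (h);
    \draw[->] (h) -- node[left] {$c_j$} (hp);
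    \draw[->] (hm) -- node[left] {$c_{j-1}$} (h);
    \draw[->] (h) -- (B);
    \draw[->] (B) -- node[above,pos=.4] {$\lm$} (s);
    \draw[->,rounded corners=8pt] (f) -- (8.8,-1.2) -- node[below] {$\rmk$} (1.2,-1.2) -- (h);
  \end{tikzpicture}
  \caption{Lane $j$ of the graph $G_\varepsilon$ in Reduction~\ref{red:sofic}, with its two connectors.}
  \label{fig:lane}
\end{figure}

The graphs have polynomial size.
Write $X_\varepsilon$ for the shift presented by $G_\varepsilon$, and $Y^j_\varepsilon$ for the shift presented by its $j$th lane.
Throughout, $L$ is an integer greater than the length of every executable word.

\begin{lemma}\label{lem:properties}
  Reduction~\ref{red:sofic} has the following properties.
  \begin{enumerate}[(i)]
  \item Lane $j$ of $G_\varepsilon$ has a path from $h_j$ to $s_j$ labeled $\bits{b}\lm$ if and only if $b_j=1$ and $|b|\equiv\varepsilon$.
    In a bi-infinite path, every edge labeled by $\lm$ or by a bit letter lies on a subpath of this form.
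  \item $G_\varepsilon$ is a bi-resolving Fischer cover, and $X_\varepsilon$ is mixing and AFT.
  \item For $i\neq j$, exchanging the letters $(i,0)$ and $(i,1)$ maps $Y_0^j$ onto $Y_1^j$.
  \item There is an isomorphism between the underlying graphs of $G_0$ and $G_1$ that preserves all labels other than bit letters.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In step 2, the coordinate $\tau$ is the parity of the bits read since leaving $h_j$, and the only letter missing is $(j,0)$.
  The edges of that step form an acyclic graph, which is entered only from $h_j$ and left only by $\lm$.
  This proves (i).

  For (ii), the graph is bi-resolving by inspection, as the actions are partial injections.
  Since $n\geq2$, strings with $b_j=1$ exist in both parities, so every lane is irreducible.
  The connectors make $G_\varepsilon$ irreducible, and it has a self loop.
  From any vertex $q$, choose a path ending with the unique edge labeled $c_1$.
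  Because the graph is left-resolving, the label of this path can be read from no vertex other than $q$.
  Hence $G_\varepsilon$ is follower-separated.

  For (iii) and (iv), fix $i\neq j$.
  Send $(j,l,\tau)$ to $(j,l,\tau+1)$ for $l\geq i$, and fix all other vertices of the lane.
  This is an isomorphism from lane $j$ of $G_0$ to lane $j$ of $G_1$.
  It exchanges the labels $(i,0)$ and $(i,1)$ and preserves all others, which gives (iii).
  Choosing one such map for each lane gives (iv).
\end{proof}

We first treat systems with no accepting word.

\begin{theorem}\label{thm:conjugate}
  If no word is accepting, then $X_0$ and $X_1$ are one-sided conjugate.
\end{theorem}

\begin{proof}
  Consider an occurrence of $\bits{b}\lm$ in a point $x\in X_0\cup X_1$.
  Let $w$ be the maximal run of actions immediately after it, which may be empty or infinite.
  Say that lane $j$ is \emph{blocked} at this occurrence if one of the following holds:
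  \begin{itemize}
  \item $|w|\geq L$, and the first $L$ letters of $w$ cannot be applied to $s_j$;
  \item $|w|<L$, and $s_j\cdot w$ is undefined or different from $f_j$.
  \end{itemize}
  No word of length $L$ is executable and no word is accepting, so some lane is blocked.
  Let $d$ be the least blocked lane.
  Define $\varphi(x)$ by flipping $b_d$, simultaneously at every occurrence of a word $\bits{b}\lm$ in $x$, each with its own value of $d$.

  We claim that $\varphi(X_\varepsilon)\subseteq X_{1-\varepsilon}$.
  Take a path in $G_\varepsilon$ labeled $x$.
  By Lemma~\ref{lem:properties}(i), it reads a given occurrence of $\bits{b}\lm$ in some lane $j$, going from $h_j$ to $s_j$, with $b_j=1$ and $|b|\equiv\varepsilon$.
  It then reads $w$ inside $R_j$.
  If $w$ is finite, the path leaves $R_j$ immediately afterwards, which is possible only from $f_j$.
  So lane $j$ is not blocked, and $d\neq j$.
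  The flipped string $b'$ thus has $b'_j=1$ and $|b'|\equiv1-\varepsilon$, and $G_{1-\varepsilon}$ has a path from $h_j$ to $s_j$ labeled $\bits{b'}\lm$.
  Make this replacement at every occurrence.
  All remaining edges are common to $G_0$ and $G_1$, so we obtain a path in $G_{1-\varepsilon}$ labeled $\varphi(x)$.

  The index $d$ depends only on the $L$ letters after $\lm$, and a bit letter displays its own index $i$.
  Hence $\varphi(x)_t$ is a fixed function of $x_t\cdots x_{t+n+L}$.
  Finally, $\varphi$ changes neither the positions of the occurrences nor the runs $w$, so applying it twice flips the same bits twice.
  Thus $\varphi\colon X_0\to X_1$ and $\varphi\colon X_1\to X_0$ are mutually inverse $(n+L+1)$-block conjugacies.
\end{proof}

For the converse we count periodic points.
With Section~\ref{sec:binary} in mind, we allow letters to have lengths.
Fix $\ell\geq1$, give $\wait$ length $1$, and give every other letter length $\ell$.
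The \emph{length} $\lambda(\gamma)$ of a periodic orbit $\gamma$ is the total length of the letters in one least period.
For a shift-invariant set $S$, define
\[
  p_N^\ell(S)=\sum_{\gamma\subseteq S,\ \lambda(\gamma)\,\mid\,N}\lambda(\gamma),
\]
where $\gamma$ ranges over periodic orbits.
Then $p^1_N=p_N$, and $p_N^\ell$ is additive on disjoint invariant sets.

Let $e\in\{0,1\}$ be the parity of $n$, which is the parity of the all-ones string $1^n$.
An \emph{accepting block} is a word $\bits{1^n}\lm w\rmk$ with $w$ accepting.
Let $K$ be the set of periodic points that are concatenations of accepting blocks and letters $\wait$.

\begin{lemma}\label{lem:all-lanes}
  There is a set $J_0$ of points, each consisting of actions only, such that the periodic points of $\bigcap_jY^j_e$ form the set $J_0\cup K$, and those of $\bigcap_jY^j_{1-e}$ form the set $J_0\cup\{\wait^\infty\}$.
\end{lemma}

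\begin{proof}
  A point consisting of actions can be read only inside a register, and the registers do not depend on $\varepsilon$.
  Let $J_0$ be the set of periodic points that can be read in every register.

  Any other periodic point of $\bigcap_jY_\varepsilon^j$ labels, in each lane, a path that visits the home vertex with bounded gaps.
  It is therefore a concatenation of letters $\wait$ and words $\bits{b}\lm w\rmk$.
  Such a word can be read in all lanes exactly when $b=1^n$, $n\equiv\varepsilon$, and $w$ is accepting.
\end{proof}

\begin{theorem}\label{thm:count}
  For all $N,\ell\geq1$,
  \[
    p_N^\ell(X_e)-p_N^\ell(X_{1-e})=(-1)^{n+1}\,p_N^\ell\bigl(K\setminus\{\wait^\infty\}\bigr).
  \]
  In particular, if some word is accepting, then $p_N^\ell(X_0)\neq p_N^\ell(X_1)$ for all large $N$.
\end{theorem}

\begin{proof}
  Each connector labels a single edge.
  By Proposition~\ref{prop:biresolving}, the points of $X_\varepsilon$ that contain a connector correspond bijectively to the paths that use a connector edge.
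  Lemma~\ref{lem:properties}(iv) then gives a length-preserving bijection between the periodic orbits of this kind in $X_0$ and in $X_1$.
  They contribute nothing to the difference.

  The points without a connector form the set $\bigcup_jY^j_\varepsilon$.
  By inclusion and exclusion,
  \[
    p_N^\ell\Bigl(\bigcup_{j\in[n]}Y_\varepsilon^j\Bigr)=\sum_{\varnothing\neq I\subseteq[n]}(-1)^{|I|+1}\,p_N^\ell\Bigl(\bigcap_{j\in I}Y_\varepsilon^j\Bigr).
  \]
  If $I\neq[n]$, choose $i\notin I$.
  By Lemma~\ref{lem:properties}(iii), exchanging $(i,0)$ and $(i,1)$ maps $\bigcap_{j\in I}Y_0^j$ onto $\bigcap_{j\in I}Y_1^j$.
  It preserves lengths, so this term does not depend on $\varepsilon$.
  Only $I=[n]$ remains, and Lemma~\ref{lem:all-lanes} gives the formula.

  If $u$ is an accepting block, then $(u\wait^m)^\infty\in K\setminus\{\wait^\infty\}$ for every $m\geq0$, and its orbit has length $\ell|u|+m$.
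  So the right side is nonzero for all $N\geq\ell|u|$.
\end{proof}

\subsection{Hardness of flow equivalence}\label{sec:flow}

Flow equivalence changes periods, so Theorem~\ref{thm:count} says nothing about it.
We look instead at the periodic points of multiplicity at least $n$.
In one shift the point $\wait^\infty$ is isolated among them.
In the other, it is approached by points that contain accepting blocks.

\begin{theorem}\label{thm:flow}
  If some word is accepting, then $X_0$ and $X_1$ are not flow equivalent.
\end{theorem}

\begin{proof}
  We compute $P_n(G_\varepsilon)$.
  A point containing a connector has multiplicity $1<n$.
  A point consisting of actions has the same multiplicity in both graphs.
  Let $J$ be the set of periodic points of this second kind with multiplicity at least $n$.
  Every other periodic point contains $\wait$ or $\lm$.
  Each lane has just one edge with either of these labels, so by Proposition~\ref{prop:biresolving} the point has at most one preimage in each lane.
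  Its multiplicity is therefore at least $n$ exactly when it lies in every lane.
  Lemma~\ref{lem:all-lanes} gives
  \[
    P_n(G_e)=J\cup K,\qquad P_n(G_{1-e})=J\cup\{\wait^\infty\}.
  \]

  No point of $K$ contains $L$ consecutive actions, whereas points of $J$ contain nothing else.
  Hence $J$ and $K$ are disjoint and both are open in $J\cup K$.
  The same holds for $J$ and $\{\wait^\infty\}$.
  There are finitely many accepting blocks, and at least one.
  Thus $K=\Per(\Gamma)$, where $\Gamma$ is a bouquet of cycles labeled by $\wait$ and by the accepting blocks.
  By Lemma~\ref{lem:perfect}, $\iso(K)=0$.
  Therefore
  \[
    \iso(P_n(G_e))=\iso(J),\qquad \iso(P_n(G_{1-e}))=\iso(J)+1.
  \]

  By Corollary~\ref{cor:iso}, it remains to show that $\iso(J)$ is finite.
  Let $\Delta$ be the graph whose vertices are the $n$-tuples of distinct elements of $R_1\cup\dots\cup R_n$.
  It has an edge labeled $a$ from one tuple to another when the action $a$ maps the first to the second coordinatewise.
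  Clearly $\Per(\Delta)\subseteq J$.
  Conversely, let $x\in J$.
  By Proposition~\ref{prop:biresolving}, its preimages are at distinct vertices at every time.
  So they are finite in number, and since a power of $\sigma$ permutes them, they are periodic.
  Any $n$ of them form a periodic path in $\Delta$.

  Thus $J$ is the union of the sets $\Per(\Delta')$ over the strongly connected components $\Delta'$ of $\Delta$.
  An isolated orbit of $J$ that lies in $\Per(\Delta')$ is also isolated there, so by Lemma~\ref{lem:perfect} it is the only orbit of $\Per(\Delta')$.
  Hence $\iso(J)$ is at most the number of components.
\end{proof}

Lemmas~\ref{lem:registers} and~\ref{lem:properties} and Theorems~\ref{thm:conjugate}, \ref{thm:count}, and~\ref{thm:flow} prove the bi-resolving version of Theorem~\ref{thm:gap}.

\subsection{Binary alphabets}\label{sec:binary}

We now encode the letters in binary.
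Two points need care: the shifts must stay mixing, and the conjugacy must still look only to the right.

\begin{proof}[Proof of Theorem~\ref{thm:gap}, binary version]
  Group the letters other than $\wait$ into classes.
  Each pair $\{(i,0),(i,1)\}$ is a class, and every other letter is a class by itself.
  Name the classes by distinct bit strings $z_2\cdots z_r$ of a common length.
  For the letter $(i,\beta)$ put $z_1=\beta$, and for the other letters put $z_1=0$.
  Define
  \[
    \kappa(\wait)=0,\qquad \kappa(a)=1\,0z_1\,0z_2\cdots0z_r\,011\quad(a\neq\wait).
  \]
  The words $\kappa(a)$ with $a\neq\wait$ have length $\ell=2r+4$, and $\kappa$ is a prefix code.
  Let $\hat X_\varepsilon$ consist of all shifts of the sequences $\kappa(x)$ with $x\in X_\varepsilon$.

  At each vertex of $G_\varepsilon$, replace the outgoing edges by the prefix tree of their codewords.
  This gives an irreducible right-resolving presentation of $\hat X_\varepsilon$ with a self loop.
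  So $\hat X_\varepsilon$ is mixing, and we can compute its Fischer cover in polynomial time.

  In a concatenation of codewords, $011$ occurs exactly at the ends of the codewords of length $\ell$.
  Every point of $\hat X_\varepsilon$ therefore splits into codewords in a unique way, which can be recognized locally.
  It follows that $\hat X_\varepsilon$ is a discrete tower over $X_\varepsilon$ with locally constant height.
  In particular the two are flow equivalent, and $p_N(\hat X_\varepsilon)=p_N^\ell(X_\varepsilon)$.
  Theorems~\ref{thm:count} and~\ref{thm:flow} now give (ii).

  For (i), the map $\varphi$ of Theorem~\ref{thm:conjugate} preserves the length of every letter.
  It thus induces mutually inverse conjugacies between $\hat X_0$ and $\hat X_1$, which change only the symbols $z_1$ of certain codewords.
  Position $t$ holds the symbol $z_1$ of a codeword exactly when an occurrence of $011$ ends at position $t+\ell-3$.
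  In that case the class of the letter, and the next $n+L$ letters, can be decoded from boundedly many symbols to the right of $t$.
  So the induced conjugacies are one-sided.
\end{proof}

\subsection{Hardness of $k$-block conjugacy}\label{sec:block}

We turn to shifts of finite type, where we prove more than Theorem~\ref{thm:main} requires.

\begin{theorem}\label{thm:block}
  For every $k\geq1$, \kbc\ is \NP-hard, even for mixing vertex shifts that are known to be conjugate.
  Moreover, for every fixed $\delta>0$ it is \NP-hard to distinguish the following two cases, for graphs $G,H$ with at most $v$ vertices:
  \begin{enumerate}[(i)]
  \item there is a $1$-block conjugacy $\V_G\to\V_H$;
  \item there is no $k$-block conjugacy $\V_G\to\V_H$ with $k\leq v^{1-\delta}$.
  \end{enumerate}
\end{theorem}

We reduce from \problem{3-Partition}, which is \NP-complete with its numbers written in unary~\cite{garey1979}.
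An instance consists of positive integers $a_1,\dots,a_s$ and $B$, where $s=3m$, $\sum_ia_i=mB$, and $B/4<a_i<B/2$.
A \emph{packing} is a map $f\colon[s]\to[m]$ with $\sum_{i\in f^{-1}(j)}a_i=B$ for all $j$, and the question is whether a packing exists.

We represent each number by a long stem ending in that many leaves.
The two graphs have the same number of leaves, and any matching of the leaves defines a conjugacy.
A code with a short window, however, has to write part of the output stem when it can see no leaf.
It must then send all leaves of one stem to a single stem.

\begin{reduction}\label{red:block}
  For a list $\alpha_1,\dots,\alpha_q$ of positive integers and an integer $M\geq2$, let $F_M(\alpha_1,\dots,\alpha_q)$ be the following graph.
  Start with a \emph{hub} $o$ with a self loop.
  For each $i\in[q]$:
  \begin{enumerate}
  \item add a \emph{stem} $v_{i,1}\to v_{i,2}\to\dots\to v_{i,M}$ and an edge $o\to v_{i,1}$;
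  \item add $\alpha_i$ \emph{leaves}, and for each of them edges from $v_{i,M}$ and to $o$.
  \end{enumerate}
  Given an instance of \problem{3-Partition}, let $G=F_M(a_1,\dots,a_s)$, and let $H=F_M(B,\dots,B)$ with $m$ copies of $B$.
\end{reduction}

Both graphs are irreducible and have a self loop, so their vertex shifts are mixing.
Each graph has $mB$ leaves.

\begin{lemma}\label{lem:block}
  Reduction~\ref{red:block} has the following properties.
  \begin{enumerate}[(i)]
  \item There is always an $(M+1)$-block conjugacy $\V_G\to\V_H$.
  \item If a packing exists, then there is a $1$-block conjugacy $\V_G\to\V_H$.
  \item If there is a $k$-block conjugacy $\V_G\to\V_H$ with $k<M$, then a packing exists.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A \emph{petal} is a stem followed by one of its leaves.
  In both graphs, the points are exactly the sequences of hubs and petals in which any two petals are separated by at least one hub.
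  All petals have $M+1$ vertices, and each is determined by its leaf.
  So every bijection $\theta$ from the leaves of $G$ to the leaves of $H$ defines a conjugacy, by replacing petals.
  Each vertex of a petal is at most $M$ steps before the leaf, which gives (i).

  Given a packing $f$, choose $\theta$ so that it sends the leaves of stem $i$ to leaves of stem $f(i)$.
  The conjugacy then sends $v_{i,t}$ to $v_{f(i),t}$ regardless of context.
  This gives (ii).

  For (iii), let $\varphi$ be such a conjugacy, with block map $\Phi$, and put $N=k+M+1$.
  For a leaf $z$ of stem $i$ in either graph, let
  \[
    x^z=(o^k\,v_{i,1}\cdots v_{i,M}\,z)^\infty.
  \]
  Since $M+2\leq N<2(M+2)$, an orbit of least period $N$ contains exactly one petal per period.
  The orbits of least period $N$ are therefore exactly those of the points $x^z$.
  As $\varphi$ preserves least periods, there is a bijection $\theta$ between the leaves such that $\varphi(x^z)$ is a shift of $x^{\theta(z)}$.

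  Let $z$ be a leaf of stem $i$ in $G$, and suppose $\theta(z)$ belongs to stem $j$ in $H$.
  In each period, $\varphi(x^z)$ has $M$ positions on stem $j$, while only $k<M$ windows of $x^z$ contain $z$.
  So some window $u$ avoids $z$ and has $\Phi(u)$ on stem $j$.
  This $u$ is a subword of $o^kv_{i,1}\cdots v_{i,M}$, and hence occurs in $x^{z'}$ for every leaf $z'$ of stem $i$.
  Then $\varphi(x^{z'})$ visits stem $j$, so $\theta(z')$ belongs to stem $j$ too.
  We may thus define $f(i)=j$.
  Since $\theta$ is a bijection and every stem of $H$ has $B$ leaves, $f$ is a packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
  For fixed $k$, take $M=k+1$ in Lemma~\ref{lem:block}, noting that a $1$-block conjugacy is also a $k$-block conjugacy.
  For the gap, let $C=1+s+mB$, choose an integer $c$ with $(c+1)\delta\geq2$ and $c \geq 1$, and take $M=C^c$.
  The graphs have at most $v=C^{c+1}$ vertices, and $v^{1-\delta}\leq C^{c-1}<M$.
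\end{proof}

\begin{remark}
  The same reduction, with $M$ increased by one, proves Theorem~\ref{thm:block} for edge shifts.
  Indeed, a $1$-block conjugacy $\V_G\to\V_H$ induces a $1$-block conjugacy $\E_G\to\E_H$.
  Conversely, a $k$-block conjugacy of the edge shifts induces a $(k+1)$-block conjugacy of the vertex shifts.
\end{remark}

\section{Size of Conjugacies}\label{sec:size}

The window of the conjugacy in Theorem~\ref{thm:conjugate} grows with the length of the longest executable word.
We show that this is unavoidable, by applying Reduction~\ref{red:sofic} to a binary counter.

\begin{theorem}\label{thm:size}
  For every odd $n\geq3$ there are bi-resolving Fischer covers with $O(n^2)$ vertices, presenting conjugate mixing shifts, such that the following holds.
  If a conjugacy between these shifts and its inverse both have radius at most $\rho$, then $\rho\geq2^{n-1}$.
\end{theorem}

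\begin{proof}
  Let each register $R_j$ have three values $0,1,f_j$, with $s_j=0$.
  For $i\in[n]$, let the action $a_i$ map $1\mapsto0$ in the registers $j<i$, map $0\mapsto1$ in register $i$, and fix $0$ and $1$ in the registers $j>i$.
  It is undefined on all other values.
  Then add the padding actions of Appendix~\ref{apx:registers}.
  The executable words are the prefixes of one word $w$, of length $T=2^n-1$, which counts from $0$ to $2^n-1$.
  None of them is accepting.
  The graphs $G_0$ and $G_1$ have $O(n^2)$ vertices, and $X_0$ and $X_1$ are conjugate by Theorem~\ref{thm:conjugate}.

  Let $\varphi\colon X_1\to X_0$ and its inverse have radius at most $\rho$, and let $\tilde\varphi$ be the lift from Theorem~\ref{thm:lift}(i).
  The existence of the lift shows that $\varphi$ preserves multiplicities.
  In both shifts, the fixed point $\wait^\infty$ has multiplicity $n$.
  For $i<n$, the fixed point $a_i^\infty$ has even multiplicity $2(n-i)$.
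  Any other fixed point comes from a padding action and has multiplicity $1$.
  Since $n\geq3$ is odd, we have $\varphi(\wait^\infty)=\wait^\infty$.
  So $\tilde\varphi$ maps the $n$ constant paths at the homes of $G_1$ bijectively to those of $G_0$.

  For each $j$, take a path $\xi^j$ in $G_1$ that reads $\wait$ at $h_j$ at all negative times, and reads $\bits{1^n}\lm w$ at times $0,\dots,n+T$.
  Such a path exists because $n$ is odd and $w$ is executable.
  The labels $x^j$ of these paths agree up to time $n+T$.
  Hence the points $y^j=\varphi(x^j)$ agree up to time $n+T-\rho$.
  They are the labels of the paths $\tilde\varphi(\xi^j)$, which in the distant past wait at the $n$ different homes of $G_0$.

  We claim that $y^1$ consists of letters $\wait$ up to time $T-\rho$.
  If not, let $t\leq T-\rho$ be the first time at which it has another letter.
  All $n$ paths are still at their homes, and all of them read this letter, so it is not a connector.
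  They therefore all read the same word $\bits{b}$ at times $t,\dots,t+n-1$, one in each lane.
  By Lemma~\ref{lem:properties}(i), $b=1^n$ and $|b|$ is even, which is impossible.

  If $2\rho\leq T$, the claim shows that $y^1_{-\rho}\cdots y^1_\rho$ consists of letters $\wait$.
  Applying $\varphi^{-1}$ gives $x^1_0=\wait$, whereas $x^1_0$ is a bit letter.
  So $2\rho>2^n-1$.
\end{proof}

\begin{remark}
  Nasu's theorem~\cite{nasu1986} certifies a conjugacy of sofic shifts by a chain of elementary equivalences between symbolic matrices.
  Each link gives a conjugacy which, together with its inverse, has radius at most $1$.
  For the covers in Theorem~\ref{thm:size}, every such chain therefore has at least $2^{n-1}$ links.
\end{remark}

\section{Discussion}

We summarize the results and then list the questions they leave open.

\subsection{Overview of results}

Table~\ref{tab:results} compares edge shifts with Fischer covers.
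Irreducibility makes it easy to test whether two sofic shifts are equal, but it does not make it easy to test any of the usual equivalences.
In fact, Theorem~\ref{thm:gap} applies to every relation that is implied by one-sided conjugacy and that implies flow equivalence or equality of zeta functions.
In particular, unless $\NP=\PSPACE$, conjugacy of Fischer covers has no polynomial-size certificates that can be checked in polynomial time.
Under the same assumption, neither does non-conjugacy.

\begin{table}[t]
  \centering
  \begin{tabular}{lll}
    \toprule
    Problem & Irreducible edge shifts & Fischer covers \\
    \midrule
    Equality & \cc{P} & \cc{P}~\cite{cai2021} \\
    \problem{Zeta} & \cc{P} & \textbf{\PSPACE-complete} \\
    \problem{Flow} & \cc{P}~\cite{franks1984,kannan1979} & \textbf{\PSPACE-hard} \\
    \problem{OneSided} & in \NP~\cite{williams1973} & \textbf{\PSPACE-hard} \\
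    \problem{Eventual} & decidable~\cite{kimroush1988} & \textbf{\PSPACE-hard} \\
    \problem{Conjugacy} & see~\cite{mixing2026} & \textbf{\PSPACE-hard} \\
    \midrule
    \kbc & \multicolumn{2}{l}{\textbf{\NP-complete} for vertex shifts, even mixing ones} \\
    \bottomrule
  \end{tabular}
  \caption{The complexity of equivalence problems. Entries in bold are proved in this paper.}
  \label{tab:results}
\end{table}

\subsection{Open problems}

Our reduction uses points of large multiplicity: with $n$ lanes, the two shifts can be distinguished only through points that lie in all $n$ of them.
For \problem{Zeta} this is necessary unless $\cc{P}=\PSPACE$, by Theorem~\ref{thm:zeta-upper}.
We do not know whether \problem{Conjugacy} or \problem{Flow} remains hard when multiplicities are bounded by a constant.
We also do not know whether our lower bounds for the first four problems of Table~\ref{tab:problems} are tight.

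Theorem~\ref{thm:block} concerns a restriction on the window, and the shifts it constructs are always conjugate.
It therefore gives no lower bound for unrestricted conjugacy of SFTs.
When $k$ is part of the input and written in unary, guessing the table of $\Phi$ places \kbc\ in \cc{NEXP}, and we have shown only that it is \NP-hard.
It would be interesting to close this gap as well.

\appendix

\section{Zeta Functions in \PSPACE}\label{apx:pspace}

We prove the first statement of Theorem~\ref{thm:zeta-upper}.
Let $G$ and $H$ have $r$ and $r'$ vertices, and let $\Sigma$ be the union of their alphabets.
By Lemma~\ref{lem:compare}, it suffices to test whether
\[
  d_N=p_N(\X_G)-p_N(\X_H)
\]
vanishes for all $N\leq D$, where $D=2^r+2^{r'}$.

These integers may have exponentially many digits, so we work with residues.
We have $|d_N|\leq|\Sigma|^D$.
Put $U=\lceil D\log_2|\Sigma|\rceil+2$.
The standard bound $\lcm(1,\dots,U)\geq2^{U-1}$ shows that $d_N=0$ if and only if $d_N\equiv0\pmod m$ for all $m\leq U$.
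Both $N$ and $m$ have polynomially many bits, so we can loop over all such pairs.

It remains to evaluate \eqref{eq:trace} modulo $m$.
An index of $A_j$ is a set of vertices, and each entry of $A_j$ is computable in polynomial time.
We compute an entry of $A_j^N$ modulo $m$ recursively, from
\[
  (A_j^N)_{S,T}=\sum_{S'}\bigl(A_j^{\lfloor N/2\rfloor}\bigr)_{S,S'}\bigl(A_j^{\lceil N/2\rceil}\bigr)_{S',T}.
\]
The recursion has depth $O(\log D)$.
Each level stores an exponent and a constant number of indices and residues.
Summing the diagonal entries needs one more index and residue, so the whole test uses polynomial space.

\section{Register Construction}\label{apx:registers}

We prove Lemma~\ref{lem:registers}, by the standard simulation of a Turing machine with one automaton per tape cell (cf.~\cite{kozen1977,birget2000}).

\paragraph{Padding}
We first deal with the requirement that every value lie on a path from $s_j$ to $f_j$.
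For each $j$ and each $r\in R_j$, add two \emph{padding actions}.
One maps $s_j\mapsto r$, the other maps $r\mapsto f_j$, and both are undefined on every other value of every register.
The requirement then holds.
Since $n\geq2$, a padding action is undefined on some entire register, so it occurs in no executable word.
Padding therefore changes neither the executable words nor the accepting ones.

\paragraph{Simulation}
Let $\mathcal{L}$ be decided by a deterministic one-tape machine that halts on every input.
We may assume that on input $y$ it starts at cell $1$ and stays within cells $1,\dots,S$, where $S\geq1$ is polynomial in $|y|$.
We may also assume that it accepts by erasing the tape, returning to cell $1$, and entering a state $q_{\mathrm{acc}}$, and that halting states have no transitions.

Let $n=S+1$.
For $j\leq S$, the register $R_j$ is a copy of the tape alphabet.
Its start value is the initial symbol of cell $j$, and its final value is the blank.
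The register $R_n$ consists of the pairs of a state and a head position.
Its start value is $(q_0,1)$, where $q_0$ is the initial state, and its final value is $(q_{\mathrm{acc}},1)$.

Consider a transition that, in state $q$ reading $g$, writes $g'$, enters state $q'$, and moves the head by $\eta\in\{-1,1\}$.
For each $i$ with $i,i+\eta\in[S]$, we include an action $(q,i,g)$, defined as follows.
\begin{itemize}
\item On $R_n$ it maps $(q,i)\mapsto(q',i+\eta)$ and is otherwise undefined.
\item On $R_i$ it maps $g\mapsto g'$ and is otherwise undefined.
\item On every other register it is the identity.
\end{itemize}
Each of these maps is a partial injection.

A tuple of register values is a configuration of the machine.
At a halting configuration no action is defined on all registers.
At any other configuration of the computation on $y$, exactly one action is, and it performs the next step.
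The executable words are thus the prefixes of the computation on $y$.
There are finitely many of them, and one is accepting exactly when $y\in\mathcal{L}$.
After padding, we have the register system required by Lemma~\ref{lem:registers}, and it is computable from $y$ in polynomial time.

\end{document}
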